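\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\dR}{\mathsf{dR}^\dagger}
\newcommand{\Hd}{H_\dagger}
\newcommand{\CEb}{CE^{\mathrm b}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ev}{\mathrm{ev}}
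\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\HE}{HE}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Entire cyclic homology and rigid cohomology]{Entire cyclic homology, overconvergence and rigid cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete nonarchimedean field of characteristic~$0$. We study Connes' entire cyclic complex of a Banach $K$-algebra, with growth measured by compactoid subsets. For every commutative Banach algebra, we prove that it computes the overconvergent de~Rham cohomology of the spectrum. For an arbitrary Banach algebra, it computes the periodic cyclic homology of any smooth overconvergent presentation. As a consequence, the rigid cohomology of a finitely generated commutative algebra $R$ over a perfect field of characteristic~$p$ is the entire cyclic homology of the Banach algebra $W(R_\perf)[1/p]$.
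\end{abstract}

\maketitle

\section{Introduction}

The de~Rham complex of a $p$-adic Banach algebra does not give a useful cohomology theory. Already for the Tate algebra $\Q_p\langle x\rangle$, its first cohomology has infinite dimension. Monsky and Washnitzer~\cite{MW} repaired this by passing to a dense subalgebra of overconvergent functions. The same idea underlies Berthelot's rigid cohomology~\cite{Bert} and Gro\ss e-Kl\"onne's de~Rham cohomology of rigid spaces~\cite{GK3}. In these constructions, overconvergence is extra structure that has to be chosen, and a singular space must also be embedded in a smooth one.

Corti\~nas, Cuntz, Meyer and Tamme~\cite{CCMT} linked this circle of ideas to cyclic homology. They present a commutative algebra in characteristic~$p$ by a polynomial ring, form a projective system of weak completions of that ring, and identify its periodic cyclic homology with rigid cohomology. Here the embedding and the overconvergence are supplied before cyclic homology is applied. Periodic cyclic homology does not create overconvergence: for the Tate algebra it returns the pathological de~Rham cohomology.

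The purpose of this article is to show that \emph{entire} cyclic homology does. Let $A$ be a Banach algebra over a complete nonarchimedean field $K$ of characteristic~$0$. Call a periodic cyclic chain $(c_n)_{n\ge0}$ entire if all $c_n$ lie in the closed convex hulls of the tensors with entries in one compactoid subset of~$A$. This is the nonarchimedean form of Connes' growth condition~\cite{Con}, in the homological version of Puschnigg and Meyer \cite{Pus,Mey}. Let $\HE_*(A)$ be the homology of the entire chains. Our main result, Theorem~\ref{thm:main}, is a natural isomorphism
\begin{equation}\label{eq:intro1}
\HE_j(A)\cong\bigoplus_{n\ge0}\Hd^{2n+j}(A)\qquad(j=0,1)
\end{equation}
for every commutative Banach algebra~$A$. Here $\Hd^*(A)$ is the cohomology of the germs of differential forms along the spectrum of~$A$ in affine space. There is no smoothness or finiteness hypothesis. For an affinoid algebra, $\Hd^*(A)$ is Gro\ss e-Kl\"onne's cohomology. If $K$ is discretely valued of mixed characteristic, we show that both sides of \eqref{eq:intro1} are finite-dimensional for all affinoid algebras. For a finitely generated commutative algebra $R$ over a perfect field $k$ of characteristic~$p$, and $K=W(k)[1/p]$, we deduce
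\begin{equation}\label{eq:intro2}
\HE_j\bigl(W(R_\perf)[1/p]\bigr)\cong\bigoplus_{n\ge0}H^{2n+j}_\rig(R/K).
\end{equation}
The left side is computed by an explicit complex attached to a single canonical Banach algebra. It involves no presentation, weak completion or homotopy limit. Behind \eqref{eq:intro1} is a noncommutative statement: every Banach algebra has smooth overconvergent presentations, and all of them have periodic cyclic homology $\HE_*(A)$ (Theorem~\ref{thm:nc} and Proposition~\ref{pro:weier}).

The closest earlier work is the analytic and local cyclic homology of Corti\~nas, Meyer and Mukherjee \cite{CMM,MM1,MM2}. These theories are defined for algebras over a discrete valuation ring or its residue field, and compactoids are used in~\cite{MM2}. They differ from $\HE_*$, because the local theory depends only on the reduction of the unit ball. For instance, the annulus $K\langle x,y\rangle/(xy-\pi)$ has contractible reduction, so that theory does not see the class $dx/x$. The commutative computations in those papers cover curves and tori. On the geometric side, overconvergent de~Rham cohomology has been made canonical by Vezzani~\cite{Vez} using motives, and by Ansch\"utz, Bosco, Le~Bras, Rodr\'iguez Camargo and Scholze~\cite{ABLRS} using analytic de~Rham stacks, which also cover many non-Noetherian Banach algebras. Qin~\cite{Qin} describes rigid cohomology through stacks of this kind. The de~Rham half of our proof of \eqref{eq:intro2} is an elementary counterpart of his comparison, which also uses Frobenius to change the radius of tubes. Efimov~\cite{Efi} refines periodic cyclic homology by categorical methods. We use none of these theories and prove no comparison with them.

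In Section~\ref{sec:entire} we define the entire complex and check that some constructions of Cuntz and Quillen respect its growth condition. Section~\ref{sec:approx} shows that $\HE_*$ is continuous for a wide class of approximations of Banach algebras. The method, almost multiplicative maps of finite rank, is taken from Puschnigg's Limit Theorem~\cite{Pus} and Meyer's theorem on isoradial subalgebras~\cite{Mey} over~$\C$. It needs compactoid sets. Section~\ref{sec:periodic} adapts Khalkhali's comparison~\cite{Kha} of the entire and periodic theories. That argument needs bounded sets, and its conclusion fails for compactoid ones (compare the counterexample in~\cite{MM2}). Our main observation is that the two arguments can still be combined. Every nonarchimedean Banach algebra is approximated by Banach algebras of finite homological dimension with \emph{compact} transition maps, and along such a system the two growth conditions coincide. Section~\ref{sec:deRham} proves \eqref{eq:intro1} and treats affinoid algebras. Section~\ref{sec:rigid} proves~\eqref{eq:intro2}, and the last section spells out the resulting complex.

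\subsection{Notation}

The field $K$ has characteristic~$0$ and is complete for a nontrivial nonarchimedean absolute value, which is discrete only where we say so. Let $V$ be its valuation ring, and fix $\pi\in K$ with $0<\abs\pi<1$. As functions of~$n$, $\abs{n}^{-1}$ grows at most polynomially and $\abs{n!}^{-1}$ at most exponentially.

Norms are ultrametric, algebra norms are submultiplicative, and homomorphisms of Banach algebras are bounded. Algebras need not have a unit, and $A^+=K\oplus A$. In statements about commutative algebras, all algebras and homomorphisms are unital. For a subset $S$ of an algebra, $VS$ is its $V$-linear span and $S^n$ is the set of products of $n$ elements of~$S$. We call $S$ \emph{power-bounded} if $\bigcup_{n\ge1}S^n$ is bounded. Inductive systems are indexed by directed sets.

\section{Entire chains}\label{sec:entire}

This section introduces the entire cyclic complex, proves a first homotopy invariance property, and describes a second boundary map with the same homology.

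A subset $S$ of a Banach space is \emph{compactoid} if for each $\varepsilon>0$ there is a finite set $F$ with $S\subseteq VF+\{a:\norm a\le\varepsilon\}$. This property is preserved by finite unions, products, $V$-spans, closures and bounded linear maps. A linear map is \emph{compact} if it sends bounded sets to compactoids. We need three standard facts; see \cite[\S\S10, 17]{Sch} for the first two and \cite[\S3.8]{PS} for the third.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} A Banach space of countable type is isomorphic to $K^n$ or to $c_0(\mathbb N,K)$, and its closed subspaces are complemented.
\item\label{N2} The completed tensor product $\hot$ preserves isometric inclusions.
\item\label{N3} For a compactoid $S$, the finite set $F$ above may be chosen inside $\pi^{-1}VS$.
\end{enumerate}
By~\ref{N3}, the closed subalgebra generated by a compactoid $S$ is of countable type, and $S$ is compactoid in it.

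\subsection{The entire cyclic complex}

Let $A$ be a Banach algebra. Put $\Omega^0(A)=A$ and $\Omega^n(A)=A^+\hot A^{\hot n}$ for $n\ge1$. Elementary tensors are written $a_0\,da_1\dots da_n$ and multiplied by the Leibniz rule. Besides $d$, there are the operators
\[
b(\omega\,da)=(-1)^{\abs\omega}(\omega a-a\omega),\qquad
\kappa(\omega\,da)=(-1)^{\abs\omega}da\,\omega,
\]
with $b=0$ and $\kappa=1$ in degree~$0$, and $B=\sum_{j=0}^n\kappa^jd$ on $\Omega^n(A)$. All have norm at most~$1$. We have $b^2=B^2=bB+Bb=0$ and $1-\kappa=bd+db$, so $\kappa$ commutes with $b$ and~$d$. On $\Omega^n(A)$,
\begin{equation}\label{eq:kappa}
\kappa^{n+1}d=d,\qquad \kappa^nb=b,\qquad(\kappa^n-1)(\kappa^{n+1}-1)=0;
\end{equation}
see \cite[\S3]{CQ2}. The periodic cyclic homology $\HP_*(A)$ is the homology of $CC(A)=\prod_n\Omega^n(A)$, graded by parity, with boundary $b+B$.

\begin{definition}\label{def:entire}
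For $S\subseteq A$ and $n\ge1$, let $[S]_n\subseteq\Omega^n(A)$ be the closed $V$-span of the forms $s_0\,ds_1\dots ds_n$ and $ds_1\dots ds_n$ with all $s_i\in S$. Let $[S]_0$ be the closure of $VS$. The \emph{entire cyclic complex} is
\[
CE(A)=\bigcup_{S\text{ compactoid}}\ \prod_{n\ge0}[S]_n\subseteq CC(A),
\]
with boundary $b+B$. Its homology is the \emph{entire cyclic homology} $\HE_*(A)$.
\end{definition}

If $S$ runs through all bounded sets instead, we get an auxiliary complex $\CEb(A)$. It consists of the chains with $\norm{c_n}\le C^{n+1}$ for some~$C$. The factorials in Connes' condition can be omitted because $\abs{n!}^{\pm1}$ grows at most exponentially. The next lemma shows, in particular, that $CE(A)$ is a subcomplex.

\begin{lemma}\label{lem:operators}
The space $CE(A)$ is preserved by $b$, by $d$, and by each operator that acts on $\Omega^n(A)$ as $\lambda_nq_n(\kappa)$ with $q_n\in\Z[t]$, $\lambda_n\in K$ and $\abs{\lambda_n}\le C^{n+1}$ for some $C\ge1$.
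\end{lemma}

\begin{proof}
If $\abs\lambda\ge C^2$, then $\lambda_n[S]_n\subseteq[\lambda S]_n$. Clearly $d[S]_n\subseteq[S]_{n+1}$. By the Leibniz rule, $ds_1\dots ds_j\cdot s_0\in[S\cup S^2]_j$ if all $s_i\in S$. Hence $b[S]_n\subseteq[S\cup S^2]_{n-1}$, and $\kappa^j[S]_n\subseteq[S\cup S^2]_n$ for $0\le j\le n$. By \eqref{eq:kappa}, $q_n(\kappa)$ is an integral combination of the $\kappa^j$ with $j\le2n$. So it maps $[S]_n$ into $[S\cup S^2\cup S^3\cup S^4]_n$.
\end{proof}

For a real number $r\ge1$, let $A\langle t/r\rangle$ be the Banach algebra of series $\sum a_mt^m$ with $a_m\in A$ and $\norm{a_m}r^m\to0$.

\begin{proposition}\label{pro:homotopy}
If $r>1$, the evaluations $\ev_0,\ev_1\colon A\langle t/r\rangle\to A$ induce the same map on $\HE_*$.
\end{proposition}

\begin{proof}
The derivation $D=\partial/\partial t$ is bounded. Let $L_D$ be the operator on forms that applies $D$ to each entry in turn and adds the results. Rinehart's formula \cite[4.1.8]{Lod} says that $L_D$ is the graded commutator of $b+B$ with $e_D+E_D$. Here
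\[
e_D(a_0\,da_1\dots da_n)=\pm D(a_n)a_0\,da_1\dots da_{n-1},
\]
and $E_D(a_0\,da_1\dots da_n)$ is a signed sum of cyclic permutations of $da_0\dots da_n$ in which $D$ is applied to one entry. Both operators preserve entire chains.

Multiplying the powers of $t$ and integrating from $0$ to $1$ defines a map
\[
I\bigl(a_0t^{m_0}\,d(a_1t^{m_1})\dots d(a_nt^{m_n})\bigr)
=\frac{a_0\,da_1\dots da_n}{m_0+\dots+m_n+1}.
\]
It is bounded in each degree because $C=\sup_m r^{-m}\abs{m+1}^{-1}$ is finite. It commutes with $b$ and $B$, and $IL_D=\ev_1-\ev_0$. Choose $\lambda_m\in K$ with $\abs\pi r^m\le\abs{\lambda_m}\le r^m$. The maps $\sum a_lt^l\mapsto\lambda_ma_m$ are contractions that tend to zero pointwise. So the union $T$ of the images of a compactoid $S$ under all these maps is compactoid. Moreover, $I[S]_n\subseteq\lambda[T]_n$ whenever $\abs\lambda\ge C\abs\pi^{-n-1}$. Thus $I$ preserves entire chains, and $I(e_D+E_D)$ is the required homotopy.
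\end{proof}

\subsection{The boundary of Cuntz and Quillen}

Let $N_m=\sum_{j=0}^{m-1}\kappa^{2j}$ and define
\[
\partial=B-N_mb\quad\text{on }\Omega^{2m}(A),\qquad
\partial=b-(1+\kappa)d\quad\text{on }\Omega^{2m+1}(A).
\]
Then $\partial^2=0$ by \cite[\S5]{CQ2}, and $\partial$ preserves $CE(A)$ by Lemma~\ref{lem:operators}. The following argument is that of \cite[\S6]{CQ2}. We give it in order to control the denominators.

\begin{lemma}\label{lem:twoboundaries}
The homology of $(CE(A),\partial)$ is naturally isomorphic to $\HE_*(A)$.
\end{lemma}

\begin{proof}
For $n\ge1$ write $(t^n-1)(t^{n+1}-1)=n(n+1)(t-1)^2q(t)$, so that $q(1)=1$. By~\eqref{eq:kappa}, $\Pi=1-(1-q(\kappa))^2$ is the projection of $\Omega^n(A)$ onto the kernel of $(1-\kappa)^2$ along its image. On this image, $1-\kappa$ has the inverse $G$ obtained by evaluating the polynomial $(1-q(t))/(1-t)$ at~$\kappa$. Put $\Pi=1$ in degree~$0$. The operators $\Pi$ and $G$ commute with $b$ and $d$, and they preserve entire chains by Lemma~\ref{lem:operators}.

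We claim that $(1-\Pi)CE(A)$ is contractible for both boundaries. Since $B\kappa=B$, the operator $B$ vanishes there, and $Gd$ is a contraction for $b+B$. For $m\ge1$, let $u_m\in\frac1m\Z[\kappa]$ be the quotient of $N_m/m-1$ by $1+\kappa$ as polynomials in~$\kappa$. Define $h=d$ on $\Omega^0(A)$, $h=-d/m$ on $\Omega^{2m-1}(A)$, and $h=d+u_mb$ on $\Omega^{2m}(A)$. Then
\begin{align*}
\partial h&=bd-(1+\kappa)u_m\,db,& h\partial&=(N_m/m)\,db&&\text{on }\Omega^{2m}(A),\\
\partial h&=(N_m/m)\,bd,& h\partial&=db-(1+\kappa)u_m\,bd&&\text{on }\Omega^{2m-1}(A).
\end{align*}
So $\partial h+h\partial=1-\kappa$, and $Gh$ is a contraction for~$\partial$.

On the images of $d\Pi$ and $b\Pi$, the operator $\kappa$ is unipotent and of finite order in each degree, hence the identity. Therefore $\partial=B-mb$ on $\Pi\Omega^{2m}(A)$ and $\partial=b-B/(m+1)$ on $\Pi\Omega^{2m+1}(A)$. Multiplication by $(-1)^mm!$ in degrees $2m$ and $2m+1$ is an automorphism of $\Pi\,CE(A)$ that carries $\partial$ to $b+B$.
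\end{proof}

\section{Approximation of Banach algebras}\label{sec:approx}

We first let almost multiplicative linear maps act on entire chains. Then we use maps of finite rank to prove the continuity of $\HE_*$. In this section, cycles and boundaries are taken with respect to~$\partial$.

\subsection{Almost multiplicative maps}

For the moment, take tensor products without completion. With the Fedosov product $\omega\odot\eta=\omega\eta-d\omega\,d\eta$, the even forms are the tensor algebra $TA$ of the vector space~$A$. The complex of all forms with boundary $\partial$ is the $X$-complex of~$TA$, where $\omega\,da$ corresponds to the class of the one-form $\omega\,Da$ over $TA$; see \cite[\S5]{CQ2}. Hence this complex is functorial for \emph{linear} maps $f\colon A\to A'$. Put
\[
\omega_f(a,a')=f(aa')-f(a)f(a'),\qquad
\theta(a,a')=\omega_f(a,a')+df(a)\,df(a').
\]
Since $da\,da'=aa'-a\odot a'$, the induced map $f_\sharp$ is given by
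\begin{equation}\label{eq:sharp}
\begin{aligned}
f_\sharp(a_0\,da_1\dots da_{2m})&=f(a_0)\odot\theta(a_1,a_2)\odot\dots\odot\theta(a_{2m-1},a_{2m}),\\
f_\sharp(\omega\,da)&=f_\sharp(\omega)\,df(a)\qquad(\omega\text{ even}),
\end{aligned}
\end{equation}
where $f$ and $f_\sharp$ fix the adjoined unit. If $f$ is bounded, these formulas extend to bounded maps $\Omega^n(A)\to\bigoplus_{m\le n}\Omega^m(A')$. They commute with $\partial$ and respect composition. For a homomorphism, $f_\sharp$ is the usual map.

Call a set $S$ \emph{small} if it is compactoid and $\pi^{-1}S$ is power-bounded. Then $\bigcup_{n\ge1}S^n$ is compactoid, because the compactoids $S^n$ tend to zero uniformly. Homomorphisms preserve small sets.

Write $\partial=\partial'+\partial''$ with components of degree $1$ and $-1$. A compactoid $S$ \emph{controls} a chain $c$ if $c$, $\partial'c$ and $\partial''c$ lie in $\prod_n\pi^n[S]_n$. By Lemma~\ref{lem:operators}, each entire chain is controlled by some compactoid, and then by all larger ones.

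\begin{lemma}\label{lem:push}
Let $S$ control $c\in CE(A)$, and let $f\colon A\to A'$ be a bounded linear map such that $\omega_f(S,S)$ is small. Then $f_\sharp c=\sum_nf_\sharp(c_n)$ converges in each degree and belongs to $CE(A')$. The series for $f_\sharp(\partial c)$ converges as well, with sum $\partial f_\sharp c$.
\end{lemma}

\begin{proof}
Let $U$ be the $V$-span of $\bigcup_{n\ge1}\omega_f(S,S)^n$. Put $S'=f(S)$,
\[
L=V(U\cup S'\cup US'),\qquad T=V(L\cup S'L).
\]
These sets are compactoid, and $UL\subseteq L$. Let $M$ be the $V$-span of the forms $l\eta$, where $l\in L\cup\{1\}$ and $\eta$ is a product of an even number of factors from $dT$. For $u\in U$, $s,s'\in S'$ and $l\in L$,
\begin{align*}
u\odot l\eta&=(ul)\eta-du\,dl\,\eta,\\
ds\,ds'\odot l\eta&=\bigl(ds\,d(s'l)-d(ss')\,dl+s\,ds'\,dl\bigr)\eta.
\end{align*}
These forms lie in $M$, and so do $u\odot\eta=u\eta$ and $ds\,ds'\odot\eta=ds\,ds'\,\eta$. Thus $M$ contains all Fedosov products of elements of $\theta(S,S)$. Since $s\odot l\eta=(sl)\eta-ds\,dl\,\eta$, equation~\eqref{eq:sharp} and continuity give
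\[
f_\sharp[S]_n\subseteq\bigoplus_m[T]_m\qquad\text{for all }n.
\]
Each $[T]_m$ is bounded and closed. Hence for every $x\in\prod_n\pi^n[S]_n$, the series $\sum_nf_\sharp(x_n)$ converges degreewise to an element of $\prod_m[T]_m$. Apply this to $x=c$, $\partial'c$ and $\partial''c$. Summing the identities $\partial f_\sharp(c_n)=f_\sharp(\partial'c_n)+f_\sharp(\partial''c_n)$ gives the last assertion.
\end{proof}

For a homomorphism $\varphi\colon A\to A'$, a bounded linear map $f=\varphi+g$ and a set $S\subseteq A$, let $\Delta(\varphi,f;S)$ be the set of all elements
\[
w_1=\pi^{-1}\bigl(g(aa')-\varphi(a)g(a')-g(a)\varphi(a')\bigr),\qquad w_2=\pi^{-2}g(a)g(a')
\]
with $a,a'\in S$.

\begin{lemma}\label{lem:close}
Let $c$ be an entire cycle controlled by $S$. If $\Delta(\varphi,f;S)$ is small, then $f_\sharp c$ is an entire cycle homologous to $\varphi_\sharp c$.
\end{lemma}

\begin{proof}
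Let $r=\abs\pi^{-1}$ and consider $H=\varphi+tg\colon A\to A'\langle t/r\rangle$. Then
\begin{equation}\label{eq:curv}
\omega_H(a,a')=w_1\cdot(\pi t)-w_2\cdot(\pi t)^2.
\end{equation}
As $\pi t$ is central of norm~$1$, the set $\omega_H(S,S)$ is small. So $H_\sharp c$ is an entire cycle by Lemma~\ref{lem:push}. Its images under $\ev_0$ and $\ev_1$ are $\varphi_\sharp c$ and $f_\sharp c$. They are homologous by Proposition~\ref{pro:homotopy} and Lemma~\ref{lem:twoboundaries}.
\end{proof}

\subsection{Continuity of entire cyclic homology}

\begin{definition}\label{def:approx}
An \emph{approximation} of a Banach algebra $A$ is an inductive system of Banach algebras $(A_i,\varphi_{ij}\colon A_i\to A_j)$ with compatible homomorphisms $\varphi_i\colon A_i\to A$, such that:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} the union of the images $\varphi_i(A_i)$ is dense in $A$;
\item\label{A2} there is $\varepsilon_0\in(0,1]$ such that, for each $i$ and each compactoid $S\subseteq A_i$ with $\norm{\varphi_i(s)}\le\varepsilon_0$ for all $s\in S$, the set $\varphi_{ij}(S)$ is power-bounded for some $j\ge i$.
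\end{enumerate}
The approximation is \emph{compact} if for each $i$ some $\varphi_{ij}$ is compact.
\end{definition}

None of these maps is required to be injective. By~\ref{A2}, a compactoid in $A_i$ whose image in $A$ has norm at most $\abs\pi\varepsilon_0$ becomes small in some~$A_j$.

\begin{theorem}\label{thm:approx}
For every approximation $(A_i)$ of $A$, the canonical map $\varinjlim\HE_*(A_i)\to\HE_*(A)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $S\subseteq A$ be compactoid. Let $A_S$ be the closed subalgebra that it generates and $\iota\colon A_S\to A$ the inclusion. By~\ref{N2}, $\Omega^n(A_S)$ is a closed subspace of $\Omega^n(A)$. So chains controlled by $S$ may be viewed as chains over~$A_S$. We claim that there are an index $j$ and a bounded linear map $f\colon A_S\to A_j$ such that
\begin{equation}\label{eq:goodf}
\begin{gathered}
\omega_f(S,S)\text{ is small, and}\\
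\norm w\le\abs\pi\varepsilon_0\text{ for all }w\in\Delta(\iota,\varphi_jf;S).
\end{gathered}
\end{equation}
Let $C\ge1$ be a bound for $S$ and let $\varepsilon=\abs\pi^3\varepsilon_0/C$. The coordinate projections for a basis of $A_S$ as in~\ref{N1} are uniformly bounded and converge pointwise to the identity. Hence they converge uniformly on the compactoid $S\cup S^2$. Take one of these projections, and use~\ref{A1} to approximate the finitely many basis vectors in its range by elements coming from some~$A_j$. This gives a bounded map $f\colon A_S\to A_j$ of finite rank with $\norm{\varphi_jf(a)-a}\le\varepsilon$ for $a\in S\cup S^2$. The second condition in \eqref{eq:goodf} follows. By \eqref{eq:curv} at $t=1$, the image in $A$ of the compactoid $\omega_f(S,S)$ also has norm at most $\abs\pi\varepsilon_0$. So the first condition holds once $f$ is composed with a suitable transition map. Both conditions persist when $j$ is increased further.

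Let $c\in CE(A)$ be a cycle. Choose $S$ controlling $c$, and $f$ as in~\eqref{eq:goodf}. Then $f_\sharp c$ is an entire cycle over $A_j$. The set $\Delta(\iota,\varphi_jf;S)$ is small, so $(\varphi_j)_\sharp f_\sharp c=(\varphi_jf)_\sharp c$ is homologous to $c$ by Lemma~\ref{lem:close}. This proves surjectivity.

Now let $c\in CE(A_i)$ be a cycle with $(\varphi_i)_\sharp c=\partial e$ for some $e\in CE(A)$. Let $S_0$ control $c$, and let $S\supseteq\varphi_i(S_0)$ control~$e$. We restrict $\varphi_i$ and $\varphi_{ij}$ to the closed subalgebra generated by $S_0$, which $\varphi_i$ maps into~$A_S$. Choose $j\ge i$ and $f$ as in~\eqref{eq:goodf}. The compactoid $\Delta(\varphi_{ij},f\varphi_i;S_0)$ is mapped by $\varphi_j$ into $\Delta(\iota,\varphi_jf;S)$. After increasing $j$, it is therefore small. By Lemmas \ref{lem:close} and~\ref{lem:push}, $(\varphi_{ij})_\sharp c$ is homologous to
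\[
(f\varphi_i)_\sharp c=f_\sharp(\partial e)=\partial f_\sharp e.
\]
This proves injectivity.
\end{proof}

\begin{example}\label{exa:limit}
Suppose that \ref{A1} holds, that the $\varphi_{ij}$ are contractions, and that $\norm{\varphi_i(a)}=\inf_j\norm{\varphi_{ij}(a)}$. That is, $A$ is the completed inductive limit of the~$A_i$. Then \ref{A2} holds with $\varepsilon_0=\abs\pi^2$. Indeed, by~\ref{N3}, $S$ lies in the sum of the unit ball and $VF$ for a finite set $F$ whose image in $A$ has norm less than~$1$. So $\varphi_{ij}(S)$ lies in the unit ball for large~$j$. Thus $\HE_*$ turns completed inductive limits into ordinary ones.
\end{example}

\begin{corollary}
The inclusion $A\to A\langle t\rangle$ induces an isomorphism on $\HE_*$ for every Banach algebra $A$.
\end{corollary}

\begin{proof}
The algebra $A\langle t\rangle$ is the completed inductive limit of the $A\langle t/r\rangle$ for $r>1$. Apply Proposition~\ref{pro:homotopy} to the homomorphism $A\langle t/r^2\rangle\to A\langle t/r\rangle\langle u/r\rangle$, $t\mapsto tu$. It shows that the transition map $A\langle t/r^2\rangle\to A\langle t/r\rangle$ and the map $t\mapsto0$ agree on $\HE_*$. Now use Theorem~\ref{thm:approx}.
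\end{proof}

For commutative algebras, \ref{A2} can be tested on spectra. Let $\cM(A)$ be the space of bounded multiplicative seminorms on $A$. It is compact Hausdorff, and the spectral radius of $a\in A$ is the maximum of $\abs{a(x)}$ over $x\in\cM(A)$ \cite[Theorems 1.2.1 and 1.3.1]{Berk}.

\begin{lemma}\label{lem:criterion}
Let $(A_i)$ be an inductive system of commutative Banach algebras with compatible homomorphisms to $A$ that satisfy~\textup{\ref{A1}}. If $\cM(A)\to\varprojlim\cM(A_i)$ is surjective, then $(A_i)$ is an approximation of~$A$.
\end{lemma}

\begin{proof}
Let $a\in A_i$ and $\norm{\varphi_i(a)}<1$. The sets of $x\in\cM(A_j)$ with $\abs{\varphi_{ij}(a)(x)}\ge1$ are compact and have empty projective limit. So one of them is empty, and $a$ becomes power-bounded in some~$A_j$. Now take $\varepsilon_0=\abs\pi^2$, and let $S$ and $F$ be as in Example~\ref{exa:limit}. For large $j$, each element of $\varphi_{ij}(F)$ is power-bounded, and so is the image of the unit ball of~$A_i$. By commutativity, together they generate a bounded $V$-subalgebra. It contains $\varphi_{ij}(S)$.
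\end{proof}

\section{Periodic cyclic homology of compact approximations}\label{sec:periodic}

A compact approximation by algebras of finite bidimension is what we called a smooth overconvergent presentation in the introduction. We show that its periodic cyclic homology is $\HE_*(A)$, and then that such approximations always exist.

\subsection{Algebras of finite bidimension}

A Banach $A$-bimodule is \emph{projective} if it is a direct summand of $A^+\hot E\hot A^+$ for a Banach space~$E$. We say that $A$ has \emph{finite bidimension} if $\Omega^m(A)$ is projective for some $m\ge1$. There are bimodule extensions with a bounded linear section
\begin{equation}\label{eq:ext}
0\to\Omega^{n+1}(A)\xrightarrow{\ j\ }\Omega^n(A)\hot A^+\to\Omega^n(A)\to0,
\end{equation}
where $j(\omega\,da)=\omega a\otimes1-\omega\otimes a$, and where $\Omega^0(A)$ is replaced by $A^+$ if $n=0$. The middle terms are projective. So, by Schanuel's Lemma, $A$ has finite bidimension once $A^+$ has a finite projective bimodule resolution with a bounded linear contraction.

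The next proof uses the connections of Cuntz and Quillen~\cite{CQ1} in the way Khalkhali~\cite{Kha} does over~$\C$.

\begin{proposition}\label{pro:khalkhali}
If $A$ has finite bidimension, then the inclusion $\CEb(A)\to CC(A)$ is a quasi-isomorphism for the boundary $b+B$.
\end{proposition}

\begin{proof}
Let $\Omega^m(A)$ be projective and let $s$ be a bounded bimodule section of~\eqref{eq:ext} for $n=m$. Define $\nabla\omega=(-1)^mj^{-1}(\omega\otimes1-s(\omega))$. Then
\begin{equation}\label{eq:conn}
\nabla(a\omega)=a\nabla\omega,\qquad\nabla(\omega a)=(\nabla\omega)a+(-1)^{\abs\omega}\omega\,da.
\end{equation}
Extend $\nabla$ to all degrees $n\ge m$ by $\nabla(\omega\,da)=(\nabla\omega)\,da$. This does not increase the norm, so $\norm\nabla\le C$ with $C\ge1$ independent of~$n$. The relation $\omega\,da'\cdot a=\omega\,d(a'a)-\omega a'\,da$ shows that \eqref{eq:conn} remains valid. For $\abs\omega=n-1\ge m$,
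\[
b\nabla(\omega\,da)=(-1)^n[\nabla\omega,a],\qquad
\nabla b(\omega\,da)=(-1)^{n-1}[\nabla\omega,a]+\omega\,da.
\]
Hence $b\nabla+\nabla b=\id$ in degrees $n>m$.

Let $N\subseteq CC(A)$ be the subcomplex of chains with $c_n=0$ for $n\le m$ and $bc_{m+1}=0$. Since $N+\CEb(A)=CC(A)$, it suffices to show that $N$ and $N\cap\CEb(A)$ are acyclic. Given a cycle $c\in N$, put $e_n=0$ for $n\le m+1$ and
\[
e_{n+1}=\nabla(c_n-Be_{n-1})\qquad(n>m).
\]
We claim that $be_{n+1}+Be_{n-1}=c_n$ for all $n$. This is trivial for $n\le m$. If it holds for $n-2$, then
\[
b(c_n-Be_{n-1})=-B(c_{n-2}-be_{n-1})=-B^2e_{n-3}=0,
\]
so it holds for~$n$. Thus $e\in N$ and $(b+B)e=c$. Finally, $\norm{e_{n+1}}\le C\max\{\norm{c_n},\norm{e_{n-1}}\}$, so $e$ has exponential growth if $c$ has.
\end{proof}

\begin{theorem}\label{thm:nc}
Let $(A_i)$ be a compact approximation of a Banach algebra $A$ by algebras of finite bidimension. Then both maps in
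\[
\HE_*(A)\longleftarrow\varinjlim\HE_*(A_i)\longrightarrow\varinjlim\HP_*(A_i)
\]
are isomorphisms.
\end{theorem}

\begin{proof}
The first map is invertible by Theorem~\ref{thm:approx}. A compact transition map sends $\CEb(A_i)$ into $CE(A_j)$. Hence $\varinjlim CE(A_i)=\varinjlim\CEb(A_i)$, and the second map is invertible by Proposition~\ref{pro:khalkhali}.
\end{proof}

\subsection{Weierstrass algebras}\label{sec:weier}

Let $G\subseteq A$ generate a dense subalgebra. We treat two cases together. In the \emph{free case}, $A$ is arbitrary and $P$ is the free associative $K$-algebra without unit on variables $x_a$, $a\in G$. An element of $P$ is called \emph{allowed} if its image under $x_a\mapsto a$ has norm less than~$1$. In the \emph{commutative case}, $A$ is commutative, $P$ is the polynomial ring in these variables, and an element is allowed if its image is topologically nilpotent.

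Let $\Lambda$ consist of the finite sets $F$ of allowed elements that contain a nonzero scalar multiple of each variable occurring in them. It is directed by inclusion. For $F\in\Lambda$, let $V[F]$ be the $V$-subalgebra generated by $F$, and let $P\langle F\rangle$ be its $\pi$-adic completion tensored with~$K$. This is a Banach algebra, and the closure of $V[F]$ in it is bounded and open. It is a completion of the algebra of polynomials in the variables of~$F$. A homomorphism from these polynomials to a Banach algebra extends to $P\langle F\rangle$ if and only if the image of $F$ is power-bounded. So we get an inductive system with homomorphisms $\varphi_F\colon P\langle F\rangle\to A$.

\begin{proposition}\label{pro:weier}
In both cases, $(P\langle F\rangle)_{F\in\Lambda}$ is a compact approximation of $A$. In the free case, each $P\langle F\rangle$ has finite bidimension. In the commutative case, each $P\langle F\rangle$ is a smooth affinoid algebra.
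\end{proposition}

\begin{proof}
Condition \ref{A1} is clear. Let $S\subseteq P\langle F\rangle$ be a compactoid whose image in $A$ has norm at most $\abs\pi^2$. By~\ref{N3}, $S\subseteq VF_0+\overline{V[F]}$ for a finite set $F_0$ whose image has norm less than~$1$. After a small perturbation, $F_0$ consists of polynomials in the variables of~$F$. Then $F\cup F_0\in\Lambda$, and $S$ becomes power-bounded in $P\langle F\cup F_0\rangle$. This proves~\ref{A2}. For large $N$, the set $F'=F\cup\pi^{-1}F^N$ belongs to~$\Lambda$. The finite sets $F^n$ tend to zero in $P\langle F'\rangle$, so $V[F]$ is compactoid there. Hence the approximation is compact.

In the free case, let $M$ be a Banach bimodule over $P\langle F\rangle$. Any choice of values in $M$ for the variables of $F$ defines a derivation on polynomials. By the Leibniz rule and the ultrametric inequality, it is bounded on $V[F]$, so it extends uniquely to a bounded derivation on $P\langle F\rangle$. Since $\Omega^1(P\langle F\rangle)$ represents bounded derivations, it is the free Banach bimodule on these variables. In the commutative case, the universal property identifies $P\langle F\rangle$ with the affinoid algebra of
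\[
U(F)=\{x:\abs{f(x)}\le1\text{ for all }f\in F\},
\]
which is a Weierstrass domain in a polydisc.
\end{proof}

\begin{remark}\label{rem:germ}
Let $G$ be finite in the commutative case, and keep only those $F$ that involve all variables. Then $\cM(A)=\bigcap_FU(F)$ inside Berkovich's affine space. Indeed, a point of the intersection is bounded by $1$ on the polynomials whose image in $A$ has norm less than~$1$. So it extends to a bounded multiplicative seminorm on~$A$. Each $U(F)$ is a compact neighbourhood of $\cM(A)$, and hence these sets form a basis of neighbourhoods.
\end{remark}

\section{De Rham cohomology of commutative Banach algebras}\label{sec:deRham}

We now combine Theorem~\ref{thm:nc} with the Hochschild--Kostant--Rosenberg Theorem. Afterwards we identify the outcome for affinoid algebras and prove that it is finite-dimensional.

\subsection{The comparison theorem}

For a smooth affinoid algebra $A$, let $\Omega^*_A$ be its usual de~Rham complex of finitely generated $A$-modules. The maps
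\[
\mu\colon\Omega^n(A)\to\Omega^n_A,\qquad a_0\,da_1\dots da_n\mapsto\frac1{n!}\,a_0\,da_1\wedge\dots\wedge da_n,
\]
satisfy $\mu b=0$ and $\mu B=d\mu$. The following is the standard Banach version of the Hochschild--Kostant--Rosenberg Theorem; compare \cite[\S4]{CCMT} for weak completions.

\begin{lemma}\label{lem:HKR}
A smooth affinoid algebra $A$ has finite bidimension, and $\mu\colon CC(A)\to\Omega^*_A$ is a quasi-isomorphism of $\Z/2$-graded complexes.
\end{lemma}

\begin{proof}
The ring $A^e=A\hot A$ is regular Noetherian of finite dimension. So $A$ has a finite resolution by finitely generated projective $A^e$-modules. These are Banach spaces of countable type, and the maps are bounded. By \ref{N1} and the Open Mapping Theorem, the resolution has a bounded linear contraction. As $A^+\cong K\times A$, it follows that $A$ has finite bidimension.

This resolution is homotopy equivalent, through bounded bimodule maps, to the bar resolution $(A^{\hot(n+2)})_n$. Let $I$ be the kernel of $A^e\to A$. A finite presentation of $A$ over $A^e$ splits over~$K$, so it stays exact under $\hot$. Therefore $A\otimes_{A^e}A^{\hot(n+2)}=A^{\hot(n+1)}$. Thus the homology $H_n$ of $(A^{\hot(n+1)},b)$ is isomorphic as an $A$-module to
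\[
\Tor^{A^e}_n(A,A)\cong\textstyle\bigwedge^n_A(I/I^2)\cong\Omega^n_A,
\]
because $I$ is locally generated by a regular sequence. The $A$-linear map $\mu\colon H_n\to\Omega^n_A$ is surjective, since antisymmetrised tensors are cycles. A surjection between isomorphic finitely generated modules is bijective.

The quotient of $(\Omega^*(A),b)$ by its subcomplex $(A^{\hot(*+1)},b)$ is a shifted bar complex, which is contractible because $A$ is unital. So $\mu$ is a map of nonnegatively graded mixed complexes that is an isomorphism on $b$-homology. Such a map is an isomorphism on periodic cyclic homology \cite[\S\S2.5, 5.1]{Lod}.
\end{proof}

\begin{definition}\label{def:dR}
Let $A$ be a commutative Banach algebra. Take $G=A$ in the commutative case of Section~\ref{sec:weier}. The \emph{overconvergent de~Rham complex} of $A$ is
\[
\dR(A)=\varinjlim_{F\in\Lambda}\Omega^*_{P\langle F\rangle}.
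\]
Its cohomology is denoted by $\Hd^*(A)$.
\end{definition}

In view of Remark~\ref{rem:germ}, this is the complex of germs of forms along the spectrum. As in~\cite{CCMT}, using all elements as generators makes the construction functorial. A homomorphism $\psi$ acts by $x_a\mapsto x_{\psi(a)}$, and this preserves allowed elements.

\begin{theorem}\label{thm:main}
For every commutative Banach $K$-algebra $A$, the natural maps
\[
CE(A)\longleftarrow\varinjlim_{F\in\Lambda}CE(P\langle F\rangle)\xrightarrow{\ \mu\ }\dR(A)
\]
are quasi-isomorphisms of $\Z/2$-graded complexes. Hence there are natural isomorphisms
\[
\HE_j(A)\cong\bigoplus_{n\ge0}\Hd^{2n+j}(A)\qquad(j=0,1).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:weier} and Lemma~\ref{lem:HKR}, Theorem~\ref{thm:nc} applies to the system $(P\langle F\rangle)$. So the first map is a quasi-isomorphism, and so is $\varinjlim CE(P\langle F\rangle)\to\varinjlim CC(P\langle F\rangle)$. Compose the latter with the quasi-isomorphisms of Lemma~\ref{lem:HKR}.
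\end{proof}

If $A$ is a smooth affinoid algebra, the homomorphisms $\varphi_F$ induce a natural map $\dR(A)\to\Omega^*_A$.

\begin{corollary}\label{cor:anyapprox}
Let $(A_i)$ be an approximation of $A$ by commutative Banach algebras. Then $\varinjlim\dR(A_i)\to\dR(A)$ is a quasi-isomorphism. If the approximation is compact and the $A_i$ are smooth affinoid algebras, then $\varinjlim\dR(A_i)\to\varinjlim\Omega^*_{A_i}$ is a quasi-isomorphism as well.
\end{corollary}

\begin{proof}
Both maps preserve degrees, so we may test them after grading by parity. Under Theorem~\ref{thm:main}, the first becomes the isomorphism of Theorem~\ref{thm:approx}. By the naturality of $\mu$, the second becomes $\mu\colon\varinjlim\HE_*(A_i)\to\varinjlim H^*(\Omega^*_{A_i})$. This is invertible by Theorem~\ref{thm:nc} and Lemma~\ref{lem:HKR}.
\end{proof}

\begin{example}
Over $K=\Q_p$, the finite extensions of $\Q_p$ inside $\C_p$ form a compact approximation of $\C_p$. So $\HE_0(\C_p)=\overline\Q_p$ and $\HE_1(\C_p)=0$. This agrees with the de~Rham stack of $\C_p$ found in~\cite{ABLRS}. Similarly, for a profinite set $Y$, the space $\HE_0(C(Y,K))$ consists of the locally constant functions.
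\end{example}

\subsection{Affinoid algebras}

Let $T_n(\rho)$ be the algebra of power series that converge on the closed polydisc of radius~$\rho$. A \emph{dagger algebra} is a quotient of $\bigcup_{\rho>1}T_n(\rho)$; see \cite{GK1}. For a smooth dagger algebra $L$, let $H^*_{\mathrm{dR}}(L)$ be the cohomology of its de~Rham complex.

Let $A=T_n(1)/(g_1,\dots,g_s)$ be any affinoid algebra. Gro\ss e-Kl\"onne defines $H^*_{\mathrm{dR}}(\Sp A)$ by restricting the de~Rham complex of the dagger polydisc to $\Sp A$. The Weierstrass domains $\{\abs{g_l}\le\abs\pi^m\text{ for all }l\}$ are cofinal among the admissible neighbourhoods of $\Sp A$. If $L_m$ are their dagger algebras, then
\begin{equation}\label{eq:GK}
H^*_{\mathrm{dR}}(\Sp A)=\varinjlim_mH^*_{\mathrm{dR}}(L_m);
\end{equation}
see \cite[1.5 and the proof of Proposition 1.3]{GK3}.

\begin{proposition}\label{pro:dagger}
For a smooth dagger algebra $L$ with completion $\widehat L$, there is a natural isomorphism $\Hd^*(\widehat L)\cong H^*_{\mathrm{dR}}(L)$. For every affinoid algebra $A$, we have $\Hd^*(A)\cong H^*_{\mathrm{dR}}(\Sp A)$.
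\end{proposition}

\begin{proof}
A presentation of $L$ defines affinoid quotients $L_\rho$ of $T_n(\rho)$ for $\rho=\abs\pi^{-1/m}$ and large $m$, with $L=\varinjlim L_\rho$. The transition maps are compact, and each $L_\rho$ has dense image in $\widehat L$. The compact sets $\cM(L_\rho)$ decrease to $\cM(\widehat L)$. The singular locus is closed and misses $\cM(\widehat L)$, so $L_\rho$ is smooth for $\rho$ close to~$1$. By Lemma~\ref{lem:criterion} and Corollary~\ref{cor:anyapprox}, $\Hd^*(\widehat L)$ is the cohomology of $\varinjlim\Omega^*_{L_\rho}$, which is the de~Rham complex of~$L$. This is natural because a homomorphism of dagger algebras comes from a morphism of these inductive systems.

The algebras $\widehat L_m$ in \eqref{eq:GK} surject onto $A$, and their spectra decrease to $\cM(A)$. So they approximate $A$ by Lemma~\ref{lem:criterion}. The second assertion follows from the first one and Corollary~\ref{cor:anyapprox}.
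\end{proof}

\begin{example}\label{exa:MW}
Let $V$ be a discrete valuation ring of mixed characteristic, with uniformiser~$\pi$. Let $R$ be a smooth $V$-algebra and $\widehat R$ its $\pi$-adic completion. Then $\HE_*(\widehat R\otimes_VK)$ is the Monsky--Washnitzer cohomology of $R/\pi R$, graded by parity. In particular, $\HE_1(K\langle x\rangle)=0$, whereas $\HP_1(K\langle x\rangle)$ has infinite dimension by Lemma~\ref{lem:HKR}. Proposition~\ref{pro:khalkhali} shows that bounded sets cannot replace compactoids in Definition~\ref{def:entire}.
\end{example}

For an affinoid space $X$, write $\dR(X)=\dR(\cO(X))$. For a finite affinoid covering $\mathfrak U$ of a quasi-compact separated rigid space, let $\dR(\mathfrak U)$ be the total complex of the alternating \v Cech complex of~$\dR$.

\begin{proposition}\label{pro:descent}
If $\mathfrak U$ is a finite affinoid covering of an affinoid space $X$, then $\dR(X)\to\dR(\mathfrak U)$ is a quasi-isomorphism.
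\end{proposition}

\begin{proof}
First let $\mathfrak U$ be a standard rational covering. That is, it consists of the sets $X_k=\{\abs{f_l}\le\abs{f_k}\text{ for all }l\}$ for functions $f_0,\dots,f_r$ without common zero. Choose a finite set $G$ of topological generators of $\cO(X)$ and use the notation of Remark~\ref{rem:germ}. A small perturbation of the $f_l$ does not change the covering, so we may take them to be polynomials. For large $F$, they have no common zero on $U(F)$. Then $U(F)$ is covered by the rational subdomains
\[
U_k(F,m)=\{x\in U(F):\abs{\pi f_l^m(x)}\le\abs{f_k^m(x)}\text{ for all }l\}\qquad(m\ge1).
\]
For $I\subseteq\{0,\dots,r\}$, let $U_I(F,m)\subseteq U(F)$ and $X_I\subseteq X$ be the intersections over $k\in I$.

The sets $U_I(F,m)$ decrease to $\cM(\cO(X_I))$ as $F$ and $m$ increase. Their algebras have dense image in $\cO(X_I)$, because they contain the polynomials and the functions $1/f_k$ for $k\in I$. So they approximate $\cO(X_I)$ by Lemma~\ref{lem:criterion}. The algebra of $U_I(F,m)$ is a quotient of a Tate algebra whose variables map to the elements of $F$ and to the functions $\pi f_l^m/f_k^m$, $k\in I$. These become topologically nilpotent on $U_I(F',m+1)$, with $F'$ as in the proof of Proposition~\ref{pro:weier}. Hence the monomials in them tend to zero there, and the transition map is compact. By Corollary~\ref{cor:anyapprox}, $\dR(X_I)$ is quasi-isomorphic to the inductive limit of the de~Rham complexes of the $U_I(F,m)$, through maps that are natural in~$I$. The assertion now follows from Tate's Acyclicity Theorem \cite[8.2.1]{BGR} for the coverings $(U_k(F,m))_k$ of $U(F)$.

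An arbitrary $\mathfrak U$ is refined by a standard rational covering $\mathfrak V$ \cite[8.2.2]{BGR}. Consider the \v Cech double complex of the two coverings. The map to it from $\dR(\mathfrak U)$ is a quasi-isomorphism by the first case, applied to the intersections of members of~$\mathfrak U$. So is the map from $\dR(\mathfrak V)$, since each intersection of members of $\mathfrak V$ lies in a member of~$\mathfrak U$. Together with the first case for $\mathfrak V$, this proves the claim.
\end{proof}

The same double complex shows that, for any quasi-compact separated rigid space $X$, the cohomology of $\dR(\mathfrak U)$ is independent of $\mathfrak U$. We denote it by $\Hd^*(X)$.

Gro\ss e-Kl\"onne proves finiteness for quasi-compact spaces that come locally from dagger spaces \cite[Theorem 3.1]{GK3}. We follow his induction by resolution of singularities. Corollary~\ref{cor:anyapprox} lets us dispense with his hypothesis.

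\begin{theorem}\label{thm:finite}
Let $K$ be discretely valued of mixed characteristic. For every affinoid $K$-algebra $A$, the spaces
\[
\HE_j(A)\cong\bigoplus_{n\ge0}H^{2n+j}_{\mathrm{dR}}(\Sp A)\qquad(j=0,1)
\]
are finite-dimensional.
\end{theorem}

\begin{proof}
The isomorphism is given by Theorem~\ref{thm:main} and Proposition~\ref{pro:dagger}. We show that $\bigoplus_n\Hd^n(X)$ is finite-dimensional for each quasi-compact separated rigid space~$X$. A smooth affinoid algebra is the completion of a smooth dagger algebra \cite[Th\'eor\`eme 7]{Elk}, and smooth dagger algebras have finite-dimensional de~Rham cohomology \cite[Theorem A]{GK2}. By Proposition~\ref{pro:dagger} and the finiteness of the \v Cech complex, the claim holds for smooth~$X$.

In general we use induction on $\dim X$. We may assume $X=\Sp A$. We may also assume that $A$ is reduced, since the constant system $A$ approximates $A_{\mathrm{red}}$ by Lemma~\ref{lem:criterion}. The ring $A$ is excellent, so $\Spec A$ has a regular blow-up with centre in its singular locus \cite[Theorem 1.1]{Tem}. Let $X'\to X$ be its analytification; $X'$ is smooth, quasi-compact and separated. Choose $f\in A$ that vanishes on the singular locus and is not a zero divisor. Its zero sets $Z\subseteq X$ and $Z'\subseteq X'$ have smaller dimension than~$X$.

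For $m\ge0$, let $X_\le$, $X_\ge$ and $X_=$ be the subspaces on which $\abs f$ is at most, at least, or equal to $\abs\pi^m$, and likewise for $X'$. Fix a finite affinoid covering of $X'$, and use the induced coverings to define $\dR$ for its subspaces. By Proposition~\ref{pro:descent}, $\dR(X)$ is the homotopy pull-back of $\dR(X_\le)$ and $\dR(X_\ge)$ over $\dR(X_=)$, and the same holds for~$X'$. As $X'_\ge\cong X_\ge$ and $X'_=\cong X_=$, the mapping cones of
\[
\dR(X)\to\dR(X')\qquad\text{and}\qquad\dR(X_\le)\to\dR(X'_\le)
\]
are quasi-isomorphic by restriction. For an affinoid space $Y$ over $X$, the algebras $\cO(Y)\langle f/\pi^m\rangle$ approximate $\cO(Y)/(f)$ by Lemma~\ref{lem:criterion}. So we may let $m\to\infty$ and apply Corollary~\ref{cor:anyapprox}. This yields a long exact sequence
\[
\dots\to\Hd^{n-1}(Z')\to\Hd^n(X)\to\Hd^n(X')\oplus\Hd^n(Z)\to\Hd^n(Z')\to\dotsb,
\]
which completes the induction.
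\end{proof}

\section{Comparison to rigid cohomology}\label{sec:rigid}

Let $k$ be a perfect field of characteristic $p$. From now on, $V=W(k)$, $K=V[1/p]$ and $\pi=p$. For a commutative $k$-algebra $R$, let $R_\perf$ be the inductive limit of $R$ along Frobenius, and put
\[
\cW(R)=W(R_\perf)[1/p].
\]
This is a Banach $K$-algebra with unit ball $W(R_\perf)$. It is functorial in $R$, and the Witt vector Frobenius $\phi$ is a semilinear automorphism of it.

\begin{theorem}\label{thm:rigid}
For finitely generated commutative $k$-algebras $R$, there are natural isomorphisms $H^n_\rig(R/K)\cong\Hd^n(\cW(R))$ compatible with Frobenius. Consequently,
\[
\HE_j(\cW(R))\cong\bigoplus_{n\ge0}H^{2n+j}_\rig(R/K)\qquad(j=0,1).
\]
\end{theorem}

We prepare the proof with some notation and two lemmas. Let $G\subseteq R$ be a finite generating set. Let $Q=V[x_a:a\in G]$, and let $J$ be the kernel of $Q\to R$. For $m\ge0$, let $U_m$ be the Weierstrass domain in the closed unit polydisc defined by
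\[
\abs{f(x)}\le\eta_m\quad\text{for all }f\in J,\qquad\text{where }\eta_m=\abs p^{1/p^m}.
\]
It suffices to impose this for generators of~$J$. Let $L_m$ be the dagger algebra of~$U_m$. Fix $n$ and put $H_m=H^n_{\mathrm{dR}}(L_m)$ and $H=H^n_\rig(R/K)$.

The $U_m$ form an increasing admissible covering of the tube of $\Spec R$. Rigid cohomology is the de~Rham cohomology of this tube as a dagger space, functorially for maps of presentations. So it is computed by the homotopy limit of the de~Rham complexes of the $L_m$; see \cite[Proposition 3.6]{GK3} and \cite[\S6]{CCMT}. The spaces $H_m$ and $H$ are finite-dimensional in all degrees \cite[Theorem A and Corollary B]{GK2}. Hence there is no $\varprojlim^1$-term, and $H=\varprojlim H_m$.

Let $\sigma$ be the endomorphism of $Q$ that is the Frobenius on $V$ and sends $x_a$ to $x_a^p$. Since $\sigma(f)\equiv f^p\bmod p$ and $\eta_m\ge\abs p$, the preimage of $U_m$ under the induced map of the polydisc is $U_{m+1}$. So we get semilinear maps $\sigma\colon L_m\to L_{m+1}$ and $\sigma\colon H_m\to H_{m+1}$. In the limit they induce the Frobenius of~$H$. Composing with restriction gives endomorphisms of $L_m$, $\widehat L_m$ and $H_m$, which we denote by~$\sigma_m$.

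\begin{lemma}\label{lem:frobenius}
For large $m$, the canonical map
\[
H\to\varinjlim\bigl(H_m\xrightarrow{\sigma_m}H_m\xrightarrow{\sigma_m}\dotsb\bigr)
\]
is bijective.
\end{lemma}

\begin{proof}
We first recall why Frobenius is bijective on $H$. Through $\sigma$, the algebra $L_{m+1}=L_m\otimes_{Q,\sigma}Q$ is a free $L_m$-module with basis the monomials $x^\alpha$, $0\le\alpha_a<p$. Grade its de~Rham complex by $(\Z/p)^G$, giving $\sigma(L_m)$ degree $0$, and giving $x_a$ and $dx_a$ the $a$th basis vector as degree. The differential preserves this grading. As $\sigma(dx_a)=px_a^{p-1}dx_a$, the map $\sigma$ identifies the de~Rham complex of $L_m$ with the summand of degree~$0$. So $\sigma\colon H_m\to H_{m+1}$ is injective. Then $\sigma$ is injective on $H$, and hence bijective because $\dim H<\infty$.

For large $m$, the map $H\to H_m$ is injective, again because $\dim H<\infty$. Since all terms of the projective system are finite-dimensional, the image of $H_{m+l}\to H_m$ equals $H$ for large~$l$. The map $\sigma_m^l$ factors through $H_{m+l}$. So $\sigma_m$ is nilpotent on $H_m/H$ and bijective on~$H$, which proves the lemma.
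\end{proof}

Let $\tau\colon Q\to W(R_\perf)$ send $x_a$ to the Teichm\"uller representative~$[a]$. Then $\tau(J)\subseteq pW(R_\perf)$, so $\tau$ extends to a homomorphism $\widehat L_m\to\cW(R)$ for each $m$. We have $\tau\sigma_m=\phi\tau$.

\begin{lemma}\label{lem:witt}
For each $m$, the system $\widehat L_m\xrightarrow{\sigma_m}\widehat L_m\xrightarrow{\sigma_m}\dotsb$ with the maps $\phi^{-j}\tau$, $j\ge0$, is an approximation of $\cW(R)$. Here $\lambda\in K$ acts on the $j$th term by $\sigma^j(\lambda)$, which makes all maps $K$-linear.
\end{lemma}

\begin{proof}
Let $Q_\infty$ and $J_\infty$ be the inductive limits of $Q$ and $J$ along $\sigma$. Then $Q_\infty$ has no $p$-torsion, $E=Q_\infty/p$ is the perfection of $k[x_a:a\in G]$, and $Q_\infty/J_\infty=R_\perf$. So the $p$-adic completion of $Q_\infty$ is $W(E)$. The maps $\phi^{-j}\tau$ induce the surjection $W(E)\to W(R_\perf)$ that lifts $E\to R_\perf$. This proves~\ref{A1}.

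We verify the hypothesis of Lemma~\ref{lem:criterion}. A compatible family of points gives a multiplicative seminorm $\abs\cdot$ on $Q_\infty$ that extends the absolute value of $V$, is at most $1$ everywhere, and is at most $\eta_m$ on~$J_\infty$. It extends to $W(E)$ by continuity. Let $I$ be the kernel of $E\to R_\perf$. For $h\in I$ we have $[h]\in J_\infty+pW(E)$, so $\abs{[h]}\le\eta_m$. Since $I$ is closed under $p$th roots,
\[
\abs{[h]}=\abs{[h^{1/p^l}]}^{p^l}\le\eta_m^{p^l}\qquad\text{for all }l\ge0.
\]
Hence $\abs{[h]}=0$. The kernel of $W(E)\to W(R_\perf)$ consists of the series $\sum p^i[h_i]$ with $h_i\in I$. So the seminorm descends to $W(R_\perf)$ and defines a point of $\cM(\cW(R))$. This point induces the given family, because $Q[1/p]$ is dense in $\widehat L_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{pro:dagger}, we have a map
\begin{equation}\label{eq:comparison}
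H\to H_m\cong\Hd^n(\widehat L_m)\xrightarrow{\ \tau\ }\Hd^n(\cW(R)),
\end{equation}
which does not depend on $m$. Twisting the scalars by a power of $\sigma$ does not change the de~Rham complex of~$L_m$. So Lemma~\ref{lem:witt} and Corollary~\ref{cor:anyapprox} identify $\Hd^n(\cW(R))$ with the inductive limit of $H_m$ along~$\sigma_m$. By Lemma~\ref{lem:frobenius}, the map \eqref{eq:comparison} is bijective. It commutes with Frobenius because $\tau\sigma_m=\phi\tau$.

Let $\psi\colon R\to R'$ be a homomorphism, and let $G'\supseteq\psi(G)$ be a finite generating set of~$R'$. The map $x_a\mapsto x_{\psi(a)}$ sends $J$ into $J'$, induces homomorphisms $L_m\to L'_m$, and is compatible with $\tau$ and~$\tau'$. So the maps \eqref{eq:comparison} for $(R,G)$ and $(R',G')$ are compatible with~$\psi$. Taking $\psi=\id$ shows that \eqref{eq:comparison} is independent of $G$, and the general case gives naturality. The formula for $\HE_j(\cW(R))$ now follows from Theorem~\ref{thm:main}.
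\end{proof}

\section{A direct description of the complex for rigid cohomology}

Approximations, tubes and dagger algebras were needed for the proofs, but the resulting complex can be written down without them. A subset $S\subseteq\cW(R)$ is compactoid exactly when its image in $\cW(R)/p^mW(R_\perf)$ spans a finitely generated $W(k)$-module for each~$m$. Consider the sequences
\[
(c_n)_{n\ge0},\qquad c_n\in\Omega^n(\cW(R)),
\]
for which there is one such $S$ with $c_n\in[S]_n$ for all $n$, and give them the boundary $b+B$. This complex is a functor of the commutative $k$-algebra $R$, and Frobenius acts on it by a chain automorphism. By Theorem~\ref{thm:rigid}, its homology is the rigid cohomology of $R$, graded by parity, whenever $R$ is finitely generated.

The same description covers all commutative $k$-algebras. If $R$ is the union of its finitely generated subalgebras $R_i$, then the maps $\cW(R_i)\to\cW(R)$ are isometric and the union of their images is dense. Example~\ref{exa:limit} therefore gives
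\[
\HE_j(\cW(R))\cong\varinjlim_i\bigoplus_{n\ge0}H^{2n+j}_\rig(R_i/K).
\]

\end{document}
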